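\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\con}{\operatorname{con}}
\newcommand{\bb}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{sortlemma}{Sorting Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of limit varieties\\ of block-groups with abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textit{limit variety} is a minimal non-finitely based variety.

We construct infinitely many finitely generated limit varieties of monoids, one for each square-free integer $m>1$ and each prime divisor of $m$. We then show that these varieties, their duals and the seven limit varieties of $\mathscr J$-trivial monoids are the only limit varieties of block-groups with abelian subgroups.
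\end{abstract}

\section{Introduction}

A variety is \textit{finitely based} (FB) if finitely many identities define it, and \textit{non-finitely based} (NFB) otherwise; see~\cite{Volkov-01} for background. It is \textit{hereditarily finitely based} (HFB) if it has no NFB subvariety. Minimal NFB varieties are called \textit{limit varieties}. By Zorn's lemma, they are exactly the obstructions to being HFB.

The first explicit limit varieties of monoids, $\bb L$ and $\bb M$, are due to Jackson~\cite{Jackson-05}. Zhang and Luo~\cite{Zhang-Luo} added $\bb A^1\vee\overleftarrow{\bb A^1}$, and Gusev~\cite{Gusev-SF} added $\bb J$ and $\overleftarrow{\bb J}$; the arrow denotes the dual variety. Gusev and Sapir~\cite{GS} found one more pair and proved that
\begin{equation}\label{seven}
\bb A^1\vee\overleftarrow{\bb A^1},\quad \bb J,\quad \overleftarrow{\bb J},\quad \bb K,\quad \overleftarrow{\bb K},\quad \bb L,\quad \bb M
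\end{equation}
are all the limit varieties of $\mathscr J$-trivial monoids. Later work~\cite{GLZ,Sapir-23,GS-25} brought the number of known limit varieties of aperiodic monoids to fourteen.

Less is known when non-trivial subgroups are allowed. There are uncountably many limit varieties of groups~\cite{Kozhevnikov}, and an explicit one was constructed recently~\cite{Gao-Zhou}, but none is finitely generated~\cite{OP}. Infinite series of finitely generated limit varieties are known for semigroups (see, for example,~\cite{Lee-Volkov}). For monoids, as far as we know, the literature contains only finitely many finitely generated examples, and all of them are aperiodic.

Let $m>1$ be square-free and let $p$ be a prime divisor of $m$. Write $x^+$ for an arbitrary positive power of $x$, and consider the regular languages
\begin{align*}
\mathcal H_p&=\{a^iba^j\,t\,b^+s\,a^+\mid i\equiv1\ (\mathrm{mod}\ p),\ i+j\ge2\},\\
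\mathcal S_m&=\{a^iba^dca^j\,t_1b^+t_2c^+t_3b^+t_4c^+\mid \gcd(d,m)=1,\ i+d+j\ge2\}.
\end{align*}
Let $\bb W_{m,p}$ be the variety generated by the direct product of their syntactic monoids. This product is finite.

\begin{theorem}\label{T: new}
Each $\bb W_{m,p}$ is a limit variety whose monoids have commuting idempotents and abelian subgroups. These varieties and their duals are pairwise distinct. In particular, there are infinitely many finitely generated limit varieties of monoids.
\end{theorem}

We call a monoid, finite or not, a \textit{block-group} if no two distinct idempotents in it are $\mathscr L$-related or $\mathscr R$-related. All $\mathscr J$-trivial monoids and all monoids with commuting idempotents are block-groups.

\begin{theorem}\label{T: main}
A variety of block-groups with abelian subgroups is HFB if and only if it contains none of the seven varieties~\eqref{seven} and none of the varieties $\bb W_{m,p}$ and $\overleftarrow{\bb W_{m,p}}$. Thus these are all the limit varieties of block-groups with abelian subgroups.
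\end{theorem}

\begin{corollary}\label{C: algorithm}
It is decidable whether a finite block-group with abelian subgroups generates an HFB variety.
\end{corollary}

Theorem~\ref{T: main} extends the classification in~\cite{GS}. It also extends the classifications for aperiodic monoids with central idempotents~\cite{Lee-12} and with commuting idempotents~\cite{Gusev-JAA}. We follow the plan of~\cite{GS}, which combines a finite basis theorem with a sorting lemma.

The new varieties arise at one step of that plan. Suppose that the first occurrences of two letters must be interchanged. In the aperiodic setting of~\cite{GS}, redundant occurrences between them can be erased beforehand. A cyclic subgroup can count these occurrences modulo $p$, so an unbounded number of different letters may be trapped between the two.

The article has five sections. Section~\ref{S: prelim} fixes notation and collects auxiliary facts. Section~\ref{S: FB} gives two sufficient conditions for a variety to be FB. Section~\ref{S: sort} reduces the varieties in Theorem~\ref{T: main} to these conditions. Section~\ref{S: new} studies $\bb W_{m,p}$ and completes the proofs.

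\section{Preliminaries}\label{S: prelim}

\subsection{Words and identities}

Words are elements of the free monoid $\mathfrak A^*$ over a countably infinite alphabet, and \textit{substitutions} are endomorphisms of $\mathfrak A^*$. The set of letters of a word $\bb u$ is its \textit{content} $\con(\bb u)$. A letter of $\bb u$ is \textit{simple} if it occurs once and \textit{multiple} otherwise. The \textit{restriction} $\bb u(X)$ is obtained by deleting the letters outside $X$. We write $h_{\bb u}(x,y)$ for the number of occurrences of $x$ before the first $y$ in $\bb u$.

A set of words $\mathcal L$ is \textit{stable} for a variety $\bb V$ if $\bb u\in\mathcal L$ and $\bb V\models\bb u\approx\bb v$ imply $\bb v\in\mathcal L$. The syntactic congruence of $\mathcal L$ is the largest congruence of which $\mathcal L$ is a union of classes. Hence $\mathcal L$ is stable for $\bb V$ if and only if $\bb V$ contains the syntactic monoid of $\mathcal L$. The use of such generators for limit varieties comes from~\cite{Sapir-23}. A word $\bb u$ is an \textit{isoterm} if $\{\bb u\}$ is stable.

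If $xy$ is an isoterm for $\bb V$, then every identity $\bb u\approx\bb v$ of $\bb V$ has the form
\begin{equation}\label{blocks}
\bb u_0t_1\bb u_1\cdots t_k\bb u_k\approx\bb v_0t_1\bb v_1\cdots t_k\bb v_k,
\end{equation}
where $t_1,\dots,t_k$ are the simple letters of each side, and the two sides have the same multiple letters. The words $\bb u_i$ and $\bb v_i$ are called \textit{blocks}. A multiple letter is \textit{lone} if it occurs exactly once in the first block that contains it. Two words have the \textit{same shape} if they have the same simple letters in the same order, the same contents of corresponding blocks, and the same lone letters. In that case the first two occurrences of each multiple letter lie in corresponding blocks.

\subsection{Two known facts}

We need only the following description of the varieties~\eqref{seven}.

\begin{fact}[{\cite{Jackson-05,Sapir-21}; see \cite[Subsection~2.3]{GS}}]\label{F: seven}
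The varieties~\eqref{seven} are finitely generated. A monoid variety contains
\begin{itemize}
\item $\bb L$ if and only if $xtxysy$ is an isoterm;
\item $\bb M$ if and only if $xytxsy$ and $xtysxy$ are isoterms;
\item $\bb J$ if and only if the set $xtyx^+sy^+$ is stable;
\item $\bb K$ if and only if the set $xtyy^+x^+$ is stable;
\item $\bb A^1\vee\overleftarrow{\bb A^1}$ if and only if $x^+tyy^+x^+$ and its mirror image are stable.
\end{itemize}
\end{fact}

Consider the identities
\[
\sigma_1\colon xytxsy\approx yxtxsy,\quad
\sigma_2\colon xtysxy\approx xtysyx,\quad
\sigma_3\colon xtxysy\approx xtyxsy.
\]

\begin{fact}\label{F: Lee}
\textup{(i)} A variety that satisfies $\sigma_3$ and one of $\sigma_1,\sigma_2$ is FB \textup{\cite[Theorem~1.1]{Lee-12}}.

\textup{(ii)} If $xtx$ is an isoterm for $\bb V$ but the left side of $\sigma_i$ is not, then $\bb V\models\sigma_i$ \textup{\cite[Fact~3.1]{Sapir-15N}}.
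\end{fact}

\subsection{Standard varieties}

Given $n\ge1$, put $\omega=2n$. For an integer $i$, write $\bb w^{[i]}=\bb w^{\omega+r}$, where $r$ is the least non-negative residue of $i$ modulo $n$. We use the identities
\begin{gather}
xtx\approx xtx^{n+1},\tag{B1}\label{B1}\\
(xy)^{\omega+1}\approx(yx)^{\omega+1}.\tag{B2}\label{B2}
\end{gather}
By~\eqref{B1}, the word $x^n$ can be inserted next to any non-first occurrence of $x$. We do this without comment.

\begin{lemma}\label{L: eX}
A variety $\bb V$ satisfying~\eqref{B1} consists of block-groups with abelian subgroups if and only if it satisfies~\eqref{B2}. In this case, all words $\bb w^\omega$ of a given content $X$ are equal modulo $\bb V$. If $\bb e_X$ denotes one of them, then
\[
\bb V\models\bb e_X\bb u\approx\bb u\bb e_X\approx\bb v\bb e_X
\]
whenever $\bb u,\bb v\in X^*$ contain each letter equally often modulo $n$.
\end{lemma}

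\begin{proof}
Groups in $\bb V$ satisfy $x^n\approx1$. So~\eqref{B2} excludes non-abelian groups, and it also excludes two-element left and right zero semigroups.

Conversely, let $M\in\bb V$ be a block-group with abelian subgroups. If $a=aba$ in $M$, then $a=a^{n+1}$ by~\eqref{B1}. Thus every regular element lies in a subgroup. Since $M$ is a periodic block-group, every regular $\mathscr J$-class is a group.

Evaluate the letters in $M$, let $e$ be the value of $\bb w^\omega$, and let $x$ be the value of a letter of $\bb w$. Write $e=axb$. The elements $xbea$ and $beax$ are idempotents $\mathscr J$-related to $e$, so both equal $e$. Then $e=bea\cdot xe=ex\cdot bea$, so $xe$ and $ex$ lie in the group with identity $e$, and $xe=exe=ex$. Hence multiplication by $e$ maps the submonoid generated by the values of the letters of $\bb w$ homomorphically into an abelian group of exponent dividing $n$. All the assertions follow, including~\eqref{B2}.
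\end{proof}

We call $\bb V$ \textit{standard of period $n$} if $xy$ is an isoterm for $\bb V$, the number $n$ is the least one with $\bb V\models x^2\approx x^{2+n}$, and $\bb V$ satisfies~\eqref{B1} and~\eqref{B2}. Such a variety contains the group $\mathbb Z_n$. Its identities therefore preserve the number of occurrences of each letter modulo $n$.

Standard varieties will be sorted by five identities. In the last of them, $\bb c=t_1yt_2zt_3yt_4z$.
\begin{align}
xtx&\approx x^{\omega+1}tx,\tag{D}\label{D}\\
xtxs&\approx xtxsx^\omega,\tag{P}\label{P}\\
x^2tsx&\approx x^2tx^\omega sx,\tag{Q}\label{Q}\\
x^{[1]}yx^{[0]}\,tysx&\approx x^{[0]}yx^{[1]}\,tysx,\tag{H}\label{H}\\
x^{[0]}yx^{[1]}zx^{[0]}\,\bb c&\approx x^{[1]}zx^{[-1]}yx^{[1]}\,\bb c.\tag{S}\label{S}
\end{align}

\begin{lemma}\label{L: invariants}
Let $\bb u\approx\bb v$ hold in a standard variety $\bb V$. Let $t$ be a simple letter and $x$ a multiple letter of $\bb u$.
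\begin{itemize}
\item[\textup{(i)}] If $\bb V$ violates~\eqref{D}, then $\min(2,h_{\bb u}(x,t))=\min(2,h_{\bb v}(x,t))$.
\item[\textup{(ii)}] If $\bb V$ violates~\eqref{P}, then $x$ occurs after $t$ in both words or in neither.
\item[\textup{(iii)}] If $\bb V$ violates~\eqref{D} and~\eqref{Q}, then $\bb u$ and $\bb v$ have the same shape.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, restricting to $\{x,t\}$ and multiplying by powers of $x$ gives $xtx\approx x^itx^j$ with $i\ge2$. The right side absorbs $x^\omega$ on the left. Hence so does the left side, which is~\eqref{D}.

(ii) Otherwise $\bb V\models x^it\approx x^jtx^l$ with $i\ge2$ and $l\ge1$. The right side absorbs $x^\omega$ on the right. So $x^it\approx x^itx^\omega$, and this gives~\eqref{P}.

(iii) Append a new simple letter to both sides. By~(i), the first two occurrences of each multiple letter lie in corresponding blocks. If $x$ occurs in $\bb v_b$ but not in $\bb u_b$, it therefore occurs at least twice before these blocks. Restrict to $\{x,t_b,t_{b+1}\}$ and multiply by $x$ on the right. We get $x^itsx^j\approx x^{i'}tx^lsx^{j'}$ with $i,i'\ge2$ and $j,l\ge1$. The substitution $t\mapsto tx^\omega$ does not change the right side modulo $\bb V$. Thus $x^itsx^j\approx x^itx^\omega sx^j$, and this gives~\eqref{Q}.
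\end{proof}

\section{Two sufficient conditions under which a monoid variety is FB}\label{S: FB}

\subsection{Varieties satisfying~\eqref{P}}

\begin{proposition}\label{P: P}
Every standard variety that satisfies~\eqref{P} is FB.
\end{proposition}

Fix such a variety $\bb V$. A letter is \textit{alive} at a position of a word if it occurs at least twice to the left of that position. By~\eqref{P}, we can insert $x^\omega$ wherever $x$ is alive. So every product of $\omega$th powers is idempotent, whence $\bb e_X\bb e_Y\approx\bb e_{X\cup Y}$. Consequently, $\bb f^\omega$ can be inserted wherever all letters of $\bb f$ are alive. Adjacent non-first occurrences of $x$ and $y$ commute, because $\bb e_{\{x,y\}}$ can be inserted after them. These observations use only~\eqref{B1}, \eqref{B2} and~\eqref{P}.

The \textit{skeleton} of a word is obtained by keeping only the first two occurrences of each letter. Write $\bb u\asymp\bb v$ if $\bb u$ and $\bb v$ have the same skeleton. This is a fully invariant congruence, and $x^2\asymp x^3$. Put
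\[
\bb c_0=x^2y_0,\qquad \bb c_j=x^2y_0\cdot y_1y_0\cdot y_2y_1\cdots y_jy_{j-1}\quad(j\ge1).
\]
Chains of this kind were used in~\cite{GV}. Let $\Delta$ consist of the following finitely many identities of $\bb V$.
\begin{itemize}
\item The identities~\eqref{B1}, \eqref{B2} and~\eqref{P}.
\item A finite set which, together with $x^2\approx x^3$, implies all identities of $\bb V$. It exists because the subvariety of $\bb V$ defined by $x^2\approx x^3$ satisfies
\[
xtx\approx xtx^2,\qquad x^2t\approx x^2tx,\qquad x^2y^2\approx y^2x^2,
\]
and so is FB by~\cite[Proposition~6.1]{GV}.
\item For each $d\in\mathbb Z_n$, one identity $\bb c_j\approx\bb c'$ of $\bb V$ such that $\bb c'\asymp\bb c_j$ and $h_{\bb c'}(x,y_0)\equiv2+d\pmod n$, if there is any. We choose it with $j$ least.
\end{itemize}
In this subsection, $\bb u\sim\bb v$ means that $\Delta$ implies $\bb u\approx\bb v$.

\begin{lemma}\label{L: relabel}
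Let $\bb u\asymp\bb u'$.
\begin{itemize}
\item[\textup{(i)}] If each letter occurs equally often in $\bb u$ and $\bb u'$ modulo $n$, and $h_{\bb u}\equiv h_{\bb u'}\pmod n$, then $\bb u\sim\bb u'$.
\item[\textup{(ii)}] There are a word $\bb h$ in the multiple letters of $\bb u$ and a substitution $\theta(y)=\bb g_yy$ such that $\bb u'\sim\theta(\bb u)\bb h$ and all letters of $\bb g_y$ are alive at the first $y$ in $\bb u$. Moreover, $\theta(\bb v)\bb h\asymp\bb v$ whenever $\bb v\asymp\bb u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cut both words at the first occurrences of letters. Within each piece the letters commute, and the $n$th power of any letter alive at the end of the piece can be inserted.

(ii) Any such $\theta$ and $\bb h$ add only third and later occurrences, so they preserve the skeleton. Choose the words $\bb g_y$ in the order of first occurrences, and then choose $\bb h$, so that~(i) applies.
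\end{proof}

\begin{lemma}\label{L: skeleton}
If $\bb V\models\bb u\approx\bb v$, then $\bb u\sim\bb u'\asymp\bb v'\sim\bb v$ for some $\bb u',\bb v'$.
\end{lemma}

\begin{proof}
By the choice of $\Delta$, there is a sequence $\bb u=\bb w_0,\dots,\bb w_r=\bb v$ in which consecutive words are related by $\sim$ or by $\asymp$. All these words have the same content. For letters $x,y$ in this content, let $\psi_{x,y}$ be the substitution $y\mapsto x^\omega y$. Put
\[
A_{\bb w}(y)=\{x\mid\psi_{x,y}(\bb w)\sim\bb w\}.
\]
This set depends only on the $\sim$-class of $\bb w$. It contains every letter alive at the first $y$. Since $\bb f^\omega\sim x^\omega\bb f^\omega$ for $x\in\con(\bb f)$, we also have:
\begin{itemize}
\item[$(*)$] if a factor $\bb f^\omega$ of $\bb w$ begins no later than the first $y$, then $\con(\bb f)\subseteq A_{\bb w}(y)$.
\end{itemize}

We draw two conclusions. First, let $y\in A_{\bb w}(z)$, $y\ne z$ and $x\in A_{\bb w}(y)$. Then $\bb w\sim\psi_{x,y}(\psi_{y,z}(\bb w))$. In the latter word, the first $z$ either follows a factor $(x^\omega y)^\omega$ or lies in a factor $x^\omega$. So $x\in A_{\bb w}(z)$ by~$(*)$. Thus
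\begin{equation}\label{transitive}
y\in A_{\bb w}(z)\ \text{ implies }\ A_{\bb w}(y)\subseteq A_{\bb w}(z).
\end{equation}
Second, let $\bb w'\asymp\bb w$ and $x\in A_{\bb w}(y)$. With $\theta$ and $\bb h$ from Lemma~\ref{L: relabel}, we have $\bb w'\sim\theta(\psi_{x,y}(\bb w))\bb h$. Here a factor $\theta(x)^\omega$ begins no later than the first $y$, so $x\in A_{\bb w'}(y)$. Hence all the words $\bb w_i$ have the same sets $A(y)$.

By~\eqref{transitive}, the composition of all $\psi_{x,y}$ with $x\in A(y)$, in any order, multiplies each letter $y$ on the left by a product of $\omega$th powers with content $A(y)$. So the substitution $\varepsilon(y)=\bb e_{A(y)}y$, where $\bb e_\varnothing=1$, satisfies $\varepsilon(\bb w_i)\sim\bb w_i$ for all $i$.

We show by induction on $i$ that $\bb u\sim\bb u'\asymp\varepsilon(\bb w_i)$ for some $\bb u'$. The case $i=r$ is the lemma. The case $i=0$ and the steps with $\bb w_i\asymp\bb w_{i+1}$ are clear. Let $\bb w_i\sim\bb w_{i+1}$. By Lemma~\ref{L: relabel},
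\[
\bb u\sim\theta(\varepsilon(\bb w_i))\bb h\sim\theta(\varepsilon(\bb w_{i+1}))\bb h,
\]
where $\theta(y)=\bb g_yy$ and $\con(\bb g_y)\subseteq A(y)$. By~\eqref{transitive}, $\theta(\varepsilon(y))\sim\bb e_{A(y)}\bb g_yy$. Now replace each letter $y$ of $\bb w_{i+1}$ by $\bb e_{A(y)}\bb g_yy$ and append $\bb h$. The result is $\sim$-equivalent to $\bb u$ and has the skeleton of $\varepsilon(\bb w_{i+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: P}]
Let $\bb V\models\bb u\approx\bb v$. We show that $\bb u\sim\bb v$. By Lemma~\ref{L: skeleton}, we may assume that $\bb u\asymp\bb v$. Suppose that $d=h_{\bb v}(x,y)-h_{\bb u}(x,y)$ is non-zero modulo $n$, with the first $y$ as far left as possible. Then $x$ is alive at the first $y$. We will use $\Delta$ to add $d$ to $h_{\bb u}(x,y)$ modulo $n$. This will preserve the skeleton, and the prefix before the first $y$ will only be multiplied by a power of $x$. Repeating the operation and applying Lemma~\ref{L: relabel}(i) then completes the proof.

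We define letters $y_0=y,y_1,\dots$ and consecutive factors $y,\bb f_1,\bb f_2,\dots$ of $\bb u$, starting at the first $y$. If $y_i$ is simple, we stop. Otherwise $\bb f_{i+1}$ ends with the second occurrence of $y_i$. If all letters of $\bb f_{i+1}$ are alive after it, we stop. If not, choose $y_{i+1}$ among the letters that first occur in $\bb f_{i+1}$ so that its second occurrence is as late as possible; a simple letter counts as latest. Whenever $\bb f_{i+1}$ is defined, all letters of $y\bb f_1\cdots\bb f_i$ are alive after it.

\smallskip
{\bf Case 1}: the process stops with all letters of $\bb f=y\bb f_1\cdots\bb f_j$ alive after $\bb f$. Insert $x^\omega$ before $\bb f$ and $(x\bb f)^\omega$ after it. By Lemma~\ref{L: eX}, we may replace the factor $x^\omega y$ by $x^{[d]}yx^{[-d]}$, as required.

\smallskip
{\bf Case 2}: the process stops at a simple letter $y_j$. The restrictions of $\bb u$ and $\bb v$ to $\{x,y_0,\dots,y_j\}$ have skeleton $\bb c_j$. Use Lemma~\ref{L: relabel}(ii) to turn the first restriction into $\bb c_j$, and apply the same $\theta$ and $\bb h$ to the second. This preserves the skeleton and the difference $d$. Therefore $\Delta$ contains an identity $\bb c_l\approx\bb c'$ for the residue $d$, with $l\le j$.

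Put $\bb g_0=y$, $\bb g_1=\bb f_1$ and $\bb g_{i+1}=\bb g_{i-1}^{\omega-1}\bb f_{i+1}$. The letters of $\bb g_{i-1}$ are alive after $\bb f_i$. Insert $x^\omega$ before the first $y$, and insert $\bb g_{i-1}^\omega$ after $\bb f_i$ for $1\le i\le l$. The resulting word contains the image of $\bb c_l$ under $y_i\mapsto\bb g_i$. Replace it by the image of $\bb c'$. Since $\bb c'$ differs from $\bb c_l$ only by third and later occurrences, this only inserts letters where they are alive. It adds $d$ to $h_{\bb u}(x,y)$ modulo $n$.
\end{proof}

\subsection{Varieties satisfying $\Sigma$}

Put
\[
\Sigma=\{xtysxy\approx xtysyx,\ \ xtyxsy\approx xtx^\omega yxsy\}.
\]
The next statement is a counterpart of~\cite[Proposition~3.1]{GS}. As there, the proof removes adjacent inversions one at a time; see~\cite{Sapir-15} for this method.

\begin{proposition}\label{P: Sigma}
A standard variety that satisfies $\Sigma$ and at least one of \eqref{Q}, \eqref{H} and~\eqref{S} is FB.
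\end{proposition}

Throughout this subsection, $\bb V$ is standard and satisfies $\Sigma$. A letter is \textit{open} at a position of a word if it occurs somewhere to the left, and also occurs to the right within the same block. The identities \eqref{B1}, \eqref{B2} and $\Sigma$ give three rules.
\begin{itemize}
\item[(R1)] Adjacent non-first occurrences commute.
\item[(R2)] If all letters of $\bb f$ are open at a position, then $\bb f^n$ can be inserted there. We call this \textit{padding}.
\item[(R3)] Adjacent occurrences of $x$ and $y$ commute if both letters occur again further right in the same block.
\end{itemize}
Rule (R1) is $\sigma_2$. To insert $x^\omega$ where $x$ is open, use induction on the distance to the next $x$. Insert $x^\omega$ one place further right. If the intervening occurrence is not a first one, use (R1). If it is, use the second identity of $\Sigma$ and then remove the auxiliary copy of $x^\omega$. Now (R2) follows from $x^\omega\approx x^{\omega+n}$ and (R1). For (R3), pad with $(xy)^\omega$ after the two occurrences and use Lemma~\ref{L: eX}.

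By (R1) and (R3), identity~\eqref{D} implies~\eqref{H} in $\bb V$. Define
\begin{align*}
G_0&=\{d\in\mathbb Z_n\mid\bb V\models x^{[d]}yx^{[0]}ty\approx x^{[0]}yx^{[d]}ty\},\\
G_1&=\{d\in\mathbb Z_n\mid\bb V\models x^{[d]}yx^{[0]}tysx\approx x^{[0]}yx^{[d]}tysx\}.
\end{align*}
These are subgroups of $\mathbb Z_n$ with $G_0\subseteq G_1$, and~\eqref{H} says that $G_1=\mathbb Z_n$.

\begin{lemma}\label{L: heights}
Suppose that $\bb V$ violates~\eqref{Q} and~\eqref{H}, and let~\eqref{blocks} be an identity $\bb u\approx\bb v$ of $\bb V$. Then $\bb u$ and $\bb v$ have the same shape. Let $y$ be a lone letter in $\bb u_0$, let $x$ occur at least twice in $\bb u_0$, and put $d=h_{\bb u}(x,y)-h_{\bb v}(x,y)$.
\begin{itemize}
\item[\textup{(i)}] If $x$ occurs in no other block, then $d\in G_0$.
\item[\textup{(ii)}] If every other block containing $x$ comes after all blocks containing $y$, then $d\in G_1$.
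\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{L: invariants}(iii).

(i) Restriction gives $x^iyx^jty^k\approx x^{i'}yx^{j'}ty^{k'}$, where $i+j\equiv i'+j'$ and $k\equiv k'$ modulo $n$. Multiply by $x^{[-i']}$ on the left and by $y^{[1-k]}$ on the right, and substitute $t\mapsto x^{[-j]}t$. This gives $d\in G_0$.

(ii) Keep also a simple letter $s$ that separates the last $y$ from the later occurrences of $x$. In the same way we obtain
\[
x^{[d]}yx^{[0]}tysx\approx x^{[0]}yx^{[j]}tysx^{[l]}
\]
for some $j,l$. Deleting $y$ and $s$ gives $x^{[d]}tx\approx x^{[j]}tx^{[l]}$. This identity turns the right side above into $x^{[0]}yx^{[d]}tysx$.
\end{proof}

Call an identity \textit{narrow} if it has the form
\begin{equation}\label{narrow}
\bb w_0s_1\bb w_1\cdots s_r\bb w_r\approx\bb w_0's_1\bb w_1'\cdots s_r\bb w_r',
\end{equation}
where the words $\bb w_i,\bb w'_i$ involve at most five letters altogether and $s_1,\dots,s_r$ are distinct further letters. The next lemma is a familiar use of Higman's lemma; compare~\cite{Volkov-90}.

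\begin{lemma}\label{L: narrow}
The narrow identities of $\bb V$ follow from finitely many identities of $\bb V$.
\end{lemma}

\begin{proof}
Modulo~\eqref{B1} and (R1), the words in five fixed letters form a finite set $F$. Order $F$ linearly, and regard each side of~\eqref{narrow} as a sequence over $F$. Call a sequence reducible if it is equal in $\bb V$ to a lexicographically smaller sequence of the same length. An identity that reduces a sequence also reduces every sequence containing it as a subsequence. Indeed, the extra entries can be absorbed by the letters $s_i$ or attached at the ends. By Higman's lemma~\cite{Higman}, there are finitely many reducible sequences that are minimal in the subsequence order. Choose a reducing identity for each. These identities bring every sequence to the least one equal to it in $\bb V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: Sigma}]
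We derive every identity $\bb u\approx\bb v$ of $\bb V$ from \eqref{B1}, \eqref{B2}, $\Sigma$ and the narrow identities of $\bb V$. This suffices by Lemma~\ref{L: narrow}.

Write the identity as in~\eqref{blocks}, and suppose that $\bb u_i=\bb v_i$ for $i<b$. Put $\bb p=\bb u_0\cdots\bb u_{b-1}$. We transform the two sides until $\bb u_b=\bb v_b$, leaving the earlier blocks unchanged. Later blocks may change arbitrarily. The symbols $\bb u,\bb v$ always denote the current words, so $\bb V\models\bb u\approx\bb v$ throughout. Induction on $b$ then finishes the proof.

We apply narrow identities in the following way.

\smallskip
\textit{Replacement rule.} Let~\eqref{narrow} hold in $\bb V$, and let $b<j_1<\dots<j_r$. Suppose that $\theta$ is a substitution such that $\theta(\bb w_0)$ is a factor of $\bb u_b$ and
\[
\con(\theta(\bb w_i))\subseteq\con(\bb u_b)\cap\con(\bb u_{j_i})\qquad(1\le i\le r).
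\]
Then the factor $\theta(\bb w_0)$ may be replaced by $\theta(\bb w'_0)$, at the cost of changing later blocks.
\smallskip

Indeed, padding makes $\theta(\bb w_i)$ a prefix of $\bb u_{j_i}$, and we send the letters $s_i$ to the intervening factors.

In particular, let $Z\subseteq\con(\bb u_b)$ with $|Z|\le2$. Restricting $\bb u\approx\bb v$ to $Z\cup\{t_{b+1},\dots,t_k\}$ shows the following.
\begin{itemize}
\item[$(\dagger)$] If padding can produce the word $(\bb p\bb u_b)(Z)$ as a factor of block $b$ of $\bb u$, then this factor may be replaced by $(\bb p\bb v_b)(Z)$.
\end{itemize}

\smallskip
{\bf Step 1}: \textit{the contents}. Suppose that $x$ occurs in $\bb v_b$ but not in $\bb u_b$. Restrict $\bb u\approx\bb v$ to $x$ and the simple letters. Each $\bb u_i(x)$ is a factor of $\bb u_i$, after padding if $x$ occurs there more than once. So the restricted identity applies to $\bb u$. It inserts $x$ into $\bb u_b$, and it leaves the earlier blocks unchanged once the padding is removed. Doing this on both sides, we obtain $\con(\bb u_b)=\con(\bb v_b)$.

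For the rest of the proof, a lone letter means one whose first occurrence is in block $b$. If~\eqref{D} holds, use it to eliminate all lone letters. Otherwise the two words have the same lone letters by Lemma~\ref{L: invariants}(i). Let $\bb o$ be the product of the letters in $\con(\bb p)\cap\con(\bb u_b)$. Pad both blocks at the beginning with $\bb o^\omega$.

Call the first and last occurrences of a letter within block $b$ its \textit{marks}. A lone letter has one mark, and every other letter of the block has two. The first marks of the letters of $\bb o$ come first in both blocks, in the same order. They will not be moved.

\smallskip
{\bf Step 2}: \textit{the order of the marks}. Suppose that the marks are ordered differently in $\bb u_b$ and $\bb v_b$. Then two consecutive marks of $\bb u_b$, belonging to distinct letters $y$ and $z$ in this order, are reversed in $\bb v_b$. It suffices to interchange them while keeping the order of all other pairs of marks.

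\smallskip
{\bf Case 1}: $y$ and $z$ are not both lone. By (R1) and (R3), all occurrences of other letters between the two marks can be moved out, across a mark of a non-lone letter. The factor $\bb f$ that begins and ends with these marks then involves only $y$ and $z$. Write
\[
(\bb p\bb u_b)(\{y,z\})=\bb a\bb f\bb b.
\]
The letters of $\bb a$ are open just before $\bb f$, and those of $\bb b$ are open just after it. So padding produces the factor $\bb a\bb f\bb b$. Replace it using~$(\dagger)$. The two marks now lie in the inserted copy of $\bb v_b(\{y,z\})$, and hence are in the required order. The other marks have not moved.

\smallskip
{\bf Case 2}: both $y$ and $z$ are lone. Then~\eqref{D} fails. Let $\bb g$ be the factor between the two marks, and put $X=\con(\bb g)$. The letters of $X$ are open at every position from just before $y$ to just after $z$.

\smallskip
{\bf Subcase 2.1}: $\bb V$ satisfies~\eqref{H} or~\eqref{Q}. Let $j\le j'$ be the indices of the blocks containing the second occurrences of $y$ and $z$, in either order. They are the same for $\bb u$ and $\bb v$ by Lemma~\ref{L: invariants}(i). We choose a set $T$ of simple letters and divide $X$ into at most three classes.

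Suppose that~\eqref{H} holds. Let $x\in X$ occur in a block with index at least $j$. Then~\eqref{H} and padding let us move all copies of $x$ out of $\bb g$, across whichever of $y,z$ occurs in $\bb u_j$. So we may assume that $X$ has no such letters. Take $X$ as a single class, and put $T=\{t_j,\dots,t_k\}$.

Suppose instead that~\eqref{Q} holds. Classify the letters of $X$ by whether the index of their last block is less than $j$, lies in $[j,j')$, or is at least $j'$. Put $T=\{t_j,t_{j'}\}$. For $l\in\{j,j'\}$, consider the letters $x\in X\cup\{y,z\}$ with a non-first occurrence before $\bb u_l$ and an occurrence after $\bb u_l$. Use~\eqref{Q} to insert $x^\omega$ into $\bb u_l$ for each of them.

In either case, restriction to $X\cup\{y,z\}\cup T$ gives an identity
\begin{equation}\label{swap}
\bb ay\bb gz\bb b\cdot s_1\bb w_1\cdots s_r\bb w_r\approx
\bb a'z\bb g'y\bb b'\cdot s_1\bb w_1'\cdots s_r\bb w_r',
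\end{equation}
where $T=\{s_1,\dots,s_r\}$ and $\bb a,\bb b,\bb a',\bb g',\bb b'\in X^*$.

Let $d_x$ be the number of occurrences of $x$ in $\bb g$. For each non-empty class $C$, put $d_C=\gcd\{d_x\mid x\in C\}$. Choose integers $k_x\ge0$ with $\sum_{x\in C}k_xd_x\equiv d_C\pmod n$. Take a new letter $\xi_C$, and define substitutions, fixing all other letters, by
\[
\varphi(x)=\xi_C^{k_x}\quad(x\in C),\qquad
\theta(\xi_C)=\prod_{x\in C}x^{d_x/d_C}.
\]
The image of~\eqref{swap} under $\varphi$ is narrow. Each $x\in X$ occurs in $\theta\varphi(\bb g)$ a number of times congruent to $d_x$ modulo $n$. So (R1) and (R2) produce the factor $\theta\varphi(\bb ay\bb gz\bb b)$ in $\bb u_b$. By the choice of the classes and of $T$, all letters of $\theta\varphi(\bb w_i)$ occur in the block of $\bb u$ that follows $s_i$. The replacement rule therefore applies. It interchanges $y$ and $z$ and moves no other mark.

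\smallskip
{\bf Subcase 2.2}: $\bb V$ violates~\eqref{H} and~\eqref{Q}, and so satisfies~\eqref{S}. We claim that, after padding, the part of $\bb u$ following $\bb u_b$ contains $yzyz$ or $zyzy$ as a subsequence.

This is clear if some later block contains both letters. Otherwise, if the claim fails, the restriction of that part to $\{y,z\}$ lies in $y^+z^+$ or $y^+z^+y^+$, up to interchanging the names $y$ and $z$. Restrict $\bb u\approx\bb v$ to $y$, $z$ and the simple letters that follow this first run of $y$'s. In the resulting identity, $z$ is lone and $y$ occurs at least twice in the first block. The numbers of $y$'s before the first $z$ differ by one on the two sides. Lemma~\ref{L: heights} gives $1\in G_1$, contrary to the failure of~\eqref{H}. This proves the claim.

If the subsequence is $yzyz$, pad and apply~\eqref{S} with $x\mapsto\bb g$. If it is $zyzy$, interchange $y$ and $z$ in~\eqref{S}, pad, and apply the result from right to left with $x\mapsto\bb g^{[-1]}$. In both cases the two marks are interchanged.

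\smallskip
{\bf Step 3}: \textit{the numbers of occurrences}. The marks now have the same order in both blocks. Treat the lone letters $y$ from left to right. For each $x$ whose marks enclose the mark of $y$, pad with powers of $x$ on both sides of $y$ and apply~$(\dagger)$ to $\{x,y\}$. This makes $h_{\bb u}(x,y)\equiv h_{\bb v}(x,y)\pmod n$ and preserves the congruences already obtained. Next, for each non-lone $x$, pad just before its last mark and apply~$(\dagger)$ to $\{x\}$. Then $x$ occurs equally often in $\bb u_b$ and $\bb v_b$ modulo $n$.

Cut the two blocks at the lone letters. Corresponding pieces have the same sequence of marks and contain each letter equally often modulo $n$. By (R1) and (R3), an unmarked occurrence can move freely within its piece as long as it stays between the marks of its letter. By (R2), we can insert or delete $n$ such occurrences at a time. Hence $\bb u_b$ can be transformed into $\bb v_b$.
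\end{proof}

\section{Classification of varieties of block-groups with abelian subgroups}\label{S: sort}

The next lemma adapts the sorting in~\cite[Section~4]{GS} to the presence of subgroups.

\begin{sortlemma}
Let $\bb V$ be a variety of block-groups with abelian subgroups.
\begin{itemize}
\item[\textup{(i)}] If $xy$ is not an isoterm for $\bb V$, then $\bb V$ is commutative and FB.
\item[\textup{(ii)}] If $\bb V$ is NFB and contains none of the varieties~\eqref{seven}, then $\bb V$ or $\overleftarrow{\bb V}$ is standard and satisfies $\Sigma$.
\end{itemize}
\end{sortlemma}

\begin{proof}
(i) If $x$ is an isoterm, then $\bb V\models xy\approx yx$. If not, then $\bb V\models x\approx x^{n+1}$ for some $n\ge1$, and commutativity follows from Lemma~\ref{L: eX}. Now apply Fact~\ref{F: Lee}(i).

(ii) By~(i), $xy$ is an isoterm. Since $\bb V$ excludes $\bb L$ and $\bb M$, Facts~\ref{F: seven} and~\ref{F: Lee} show that $xtx$ is not an isoterm. So $\bb V\models xtx\approx x^itx^j$ with $i+j\ge2$ and $(i,j)\ne(1,1)$.

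If $j=0$, then $x^2\approx x^i$ and hence $xtx\approx x^2t$. This implies $\sigma_2$ and $\sigma_3$, contrary to Fact~\ref{F: Lee}(i). Dually, $i\ne0$. The list~\eqref{seven} is closed under duality, so we may assume that $j\ge2$. Since $x^2\approx x^{i+j}$, there is a least $n\ge1$ with $\bb V\models x^2\approx x^{2+n}$. Then
\[
xtx\approx x^itx^{j+n}\approx xtx^{n+1}.
\]
By Lemma~\ref{L: eX}, $\bb V$ is standard. It violates~\eqref{P} by Proposition~\ref{P: P}.

We claim that, possibly after dualizing, $\bb V$ satisfies an identity
\begin{equation}\label{notK}
xty^kx^l\approx x^r\cdot xt\bb a,
\end{equation}
where $k\ge2$, $l\ge1$, the word $\bb a\in\{x,y\}^*$ has a factor $xy$, and $r=0$ unless~\eqref{D} holds. If~\eqref{D} fails, this follows from $\bb K\nsubseteq\bb V$, Fact~\ref{F: seven} and Lemma~\ref{L: invariants}(i). If~\eqref{D} holds, then $\overleftarrow{\bb V}$ is also standard, satisfies~\eqref{D} and violates~\eqref{P}. By Fact~\ref{F: seven}, we may assume that $x^+tyy^+x^+$ is not stable. Lemma~\ref{L: invariants}(ii) and its dual give $x^ity^kx^l\approx x^{i'}t\bb a$ with $i,i'\ge1$ and $\bb a$ as required. Multiplying on the left by $x^{[1-i]}$ and using~\eqref{D} yields~\eqref{notK}.

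In~\eqref{notK}, substitute $t\mapsto ty^{[-k]}$ and multiply by $x^{[-l]}$ on the right. The result can be written as
\[
xty^\omega x^\omega\approx x^r\cdot xty^q\,y^\omega x^\omega\cdot\bb d
\]
for some $q\ge0$ and some word $\bb d$ with content $\{x,y\}$. Apply this identity $\omega$ times. With $\bb e=\bb e_{\{x,y\}}$, we get
\begin{equation}\label{absorb}
xty^\omega x^\omega\approx xt\bb e.
\end{equation}
Using~\eqref{absorb} and its copy with $x$ and $y$ interchanged, we obtain
\[
xtysyx\approx xtys\,y\bb ex\approx xtys\,x\bb ey\approx xtysxy.
\]
This is the first identity of $\Sigma$. For the second one, consider two cases.

\smallskip
{\bf Case 1}: \eqref{D} holds. By~\eqref{absorb}, both $xtyxsy$ and $xtx^\omega yxsy$ are equal in $\bb V$ to $xty\bb exsy$.

\smallskip
{\bf Case 2}: \eqref{D} fails. Since $\bb J\nsubseteq\bb V$, Fact~\ref{F: seven} and Lemma~\ref{L: invariants}(i),(ii) give
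\[
xtyx^ksy^l\approx xtx^iyx^jsy^{l'}\qquad\text{with }i,k,l\ge1.
\]
The substitution $t\mapsto tx^\omega$ does not change the right side modulo $\bb V$. So $xtyx^ksy^l\approx xtx^\omega yx^ksy^l$. It remains to substitute $s\mapsto x^{[1-k]}s$ and multiply by $y^{[1-l]}$.
\end{proof}

\begin{lemma}\label{L: contains W}
Let $\bb V$ be a standard variety of period $n$ that satisfies $\Sigma$ and violates \eqref{Q}, \eqref{H} and~\eqref{S}. Then $\bb V$ contains some $\bb W_{m,p}$ with $m\mid n$.
\end{lemma}

\begin{proof}
Write $G_0=k_0\mathbb Z_n$ and $G_1=k_1\mathbb Z_n$, where $k_1\mid k_0\mid n$. Since~\eqref{H} fails, $k_1>1$. Let $p$ be a prime divisor of $k_1$, and let $m$ be the product of the prime divisors of $k_0$. By Lemma~\ref{L: heights}(ii), the language $\mathcal H_p$ is stable for $\bb V$.

Suppose that $\bb V\models\bb u\approx\bb v$ with $\bb u\in\mathcal S_m$ and $\bb v\notin\mathcal S_m$. By Lemma~\ref{L: heights}(i), the words have the same shape, and the numbers of $a$'s before the first $b$ and before the first $c$ are preserved modulo $k_0$. So the first $c$ must precede the first $b$ in $\bb v$.

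Apply to $\bb v$ the restrictions of $\bb v\approx\bb u$ to $\{b,t_1,t_3\}$ and to $\{c,t_2,t_4\}$. This makes the blocks after $t_1$ the same on both sides. Now substitute for the simple letters, multiply on the left, pad, and rename the letters. We obtain
\[
x^{[0]}yx^{[d]}zx^{[0]}\,\bb c\approx x^{[i]}zx^{[j]}yx^{[l]}\,\bb c,
\]
where $d$ is prime to $m$ and hence to $k_0$. Substituting a power of $x$ for $x$, we may assume that $d\equiv1\pmod{k_0}$.

By the definition of $G_0$, the factor $x^{[k_0]}$ can be moved across the first $y$ or the first $z$. Such moves, followed by a substitution $t_1\mapsto x^{[r]}t_1$, make $d=1$. Then $i\equiv1$ and $i+j\equiv0$ modulo $k_0$ by Lemma~\ref{L: heights}(i), while $i+j+l\equiv1$ modulo $n$. Further moves of the same kind turn the right side into $x^{[1]}zx^{[-1]}yx^{[1]}\bb c$. This gives~\eqref{S}, a contradiction.

So both languages are stable, and $\bb W_{m,p}\subseteq\bb V$.
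\end{proof}

The Sorting Lemma, Proposition~\ref{P: Sigma} and Lemma~\ref{L: contains W} give the following.

\begin{corollary}\label{C: sorting}
Every NFB variety of block-groups with abelian subgroups contains one of the varieties~\eqref{seven}, or some $\bb W_{m,p}$, or some $\overleftarrow{\bb W_{m,p}}$.\qed
\end{corollary}

\section{An infinite series of limit varieties}\label{S: new}

Fix $m$ and $p$, and put $\bb W=\bb W_{m,p}$. In this section, $\omega$ and the exponents $[i]$ refer to $n=m$.

\begin{lemma}\label{L: identities of W}
Let $\bb u$ and $\bb v$ have the same shape and contain each letter equally often modulo $m$. Suppose that the following conditions hold, and that they also hold with $\bb u$ and $\bb v$ interchanged.
\begin{itemize}
\item[\textup{(a)}] Let $y$ be simple or lone, and let $x\ne y$ have no occurrence between two non-first occurrences of $y$ in $\bb u$. Then $h_{\bb u}(x,y)\equiv h_{\bb v}(x,y)\pmod p$. The congruence holds modulo $m$ unless $x$ occurs in $\bb u$ after a second $y$.
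\item[\textup{(b)}] Let $y,z$ be lone letters whose first occurrences are in opposite orders in $\bb u$ and $\bb v$. Then some prime $q\mid m$ divides $h_{\bb u}(x,z)-h_{\bb u}(x,y)$ for every $x\notin\{y,z\}$ that occurs in $\bb u$ neither after the second $y$ nor after the second $z$.
\end{itemize}
Then $\bb W\models\bb u\approx\bb v$.
\end{lemma}

\begin{proof}
The hypotheses are preserved when new simple letters are attached at both ends. So it suffices to show that if $\bb w=\theta(\bb u)$ lies in $\mathcal H_p$ or in $\mathcal S_m$, then $\bb w'=\theta(\bb v)$ lies in the same language.

The simple letters of $\bb w$ come from simple letters of $\bb u$. For each letter, the shape of $\bb u$ determines whether it occurs zero times, once, or at least twice before a given simple letter. It follows that $\bb w$ and $\bb w'$ have the same shape. It also follows that the first $b$ comes, in both words, from the first occurrence of the same simple or lone letter $y$.

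Let $a\in\con(\theta(x))$. Then $x$ does not occur between two non-first occurrences of $y$ in $\bb u$. If $\bb w\in\mathcal S_m$, it does not occur after a second $y$ at all. By~(a), $h_{\bb w}(a,b)\equiv h_{\bb w'}(a,b)$ modulo $p$, and modulo $m$ when $\bb w\in\mathcal S_m$. This settles the case of $\mathcal H_p$.

Let $\bb w\in\mathcal S_m$, and let the first $c$ come from the letter $z$. As above, $h_{\bb w}(a,c)\equiv h_{\bb w'}(a,c)\pmod m$. So $\bb w'\in\mathcal S_m$ unless the first $c$ precedes the first $b$ in $\bb w'$. In that event, $y$ and $z$ are as in~(b), with $\theta(y)=b$ and $\theta(z)=c$. Then $q$ divides the number of $a$'s between the first $b$ and the first $c$ in $\bb w$. This contradicts $\bb w\in\mathcal S_m$.
\end{proof}

\begin{corollary}\label{C: W}
The variety $\bb W$ is standard of period $m$. It satisfies $\Sigma$ and $x^2y^2\approx y^2x^2$, and it violates \eqref{D}, \eqref{Q} and~\eqref{H}. For this variety, $G_0=0$ and $G_1=p\mathbb Z_m$. If $\gcd(d,m)>1$, then $\bb W$ satisfies the image of~\eqref{S} under $x\mapsto x^d$.
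\end{corollary}

\begin{proof}
Lemma~\ref{L: identities of W} applies to \eqref{B1}, \eqref{B2}, $\Sigma$, $x^2y^2\approx y^2x^2$ and the image of~\eqref{H} under $x\mapsto x^p$. It also applies to the stated images of~\eqref{S}, since each of $y,z$ occurs between two non-first occurrences of the other.

Stability of $\mathcal H_p$ shows that $\bb W$ is not commutative, so $xy$ is an isoterm by part~(i) of the Sorting Lemma. It also shows that \eqref{D}, \eqref{Q} and~\eqref{H} fail and that $G_1\subseteq p\mathbb Z_m$.

Let $k$ be the period of $\bb W$ or a representative of an element of $G_0$. In a word of $\mathcal S_m$ with large exponents, identities of $\bb W$ can change the exponent $d$ by any multiple of $k$ modulo $m$. Since $\mathcal S_m$ is stable, every prime divisor of $m$ divides $k$. Hence the period is $m$ and $G_0=0$.
\end{proof}

\begin{proposition}\label{P: NFB}
The variety $\bb W$ is NFB.
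\end{proposition}

\begin{proof}
For $r\ge1$, put $\bb g=x_0^px_1\cdots x_r$ and
\begin{align*}
\bb u&=\bb g^{[0]}y\,\bb g^{[1]}z\,\bb g^{[0]}\cdot\bb c\cdot s_1x_1\cdots s_rx_r,\\
\bb v&=\bb g^{[1]}z\,\bb g^{[-1]}y\,\bb g^{[1]}\cdot\bb c\cdot s_1x_1\cdots s_rx_r.
\end{align*}
A suffix of this kind also appears in the identities of $\bb J$ in~\cite{Gusev-SF}. Lemma~\ref{L: identities of W}, with $q=p$, shows that $\bb W\models\bb u\approx\bb v$.

Suppose that $\bb W$ has a finite basis, and choose $r$ so that each identity in it has fewer than $r-2$ letters. Some step $\bb w\to\bb w'$ of a derivation of $\bb v$ from $\bb u$ changes the order of the first occurrences from $y,z$ to $z,y$. Attach two simple letters to the identity used in this step, and delete the letters that are sent to the empty word. Then
\[
\bb w=\theta(\bb f),\qquad\bb w'=\theta(\bb f'),
\]
where $\bb f\approx\bb f'$ is an identity of $\bb W$ in fewer than $r$ letters and $\theta$ erases no letter.

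By Lemma~\ref{L: heights} and Corollary~\ref{C: W}, the word $\bb w$ has the shape of $\bb u$. Moreover, between the first $y$ and the first $z$ in $\bb w$:
\begin{itemize}
\item[(1)] the number of occurrences of $x_0$ is congruent to $p$ modulo $m$;
\item[(2)] the number of occurrences of each $x_i$ with $i\ge1$ is congruent to $1$ modulo $p$.
\end{itemize}

Let $Y$, $Z$ and $T$ be the letters of $\bb f$ whose images contain the first $y$, the first $z$ and $t_1$, respectively. The letter $T$ is simple. Since $\bb f$ and $\bb f'$ have the same shape, the first $y$ and $z$ of $\bb w'$ also come from the first occurrences of $Y$ and $Z$. These occurrences are therefore in opposite orders in $\bb f$ and $\bb f'$. So $Y$ and $Z$ are lone letters that first occur in the same block.

If a letter of $\bb f$ occurs both before and after $T$, its image lies inside the first block of $\bb w$ and inside a later block. Its image is thus a power of one of $y,z,x_1,\dots,x_r$. In particular, $\theta(Y)=y$ and $\theta(Z)=z$.

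For a letter $X$, let $d_X$ be the number of its occurrences between the first $Y$ and the first $Z$ in $\bb f$. Let $N$ be the set of letters $X$ with $d_X>0$ that do not occur after $T$. We claim that some prime $q\mid m$ divides $d_X$ for all $X\in N$.

If not, there are integers $k_X\ge0$ such that $d=\sum_{X\in N}k_Xd_X$ satisfies $d\ge2$ and $d\equiv1\pmod m$. Put $\varphi(X)=a^{k_X}$ for $X\in N$. For $X\notin N$, obtain $\varphi(X)$ from $\theta(X)$ by deleting all letters $x_i,s_i$ and renaming $y,z$ as $b,c$. Then $\varphi(\bb f)\in\mathcal S_m$, whereas the first $c$ precedes the first $b$ in $\varphi(\bb f')$. This contradicts the stability of $\mathcal S_m$ and proves the claim.

All occurrences of $x_0$ counted in~(1) come from letters in $N$. So $q\mid p$, that is, $q=p$. By~(2), for each $i\ge1$ some occurrence of $x_i$ between the first $y$ and the first $z$ comes from a letter outside $N$. That letter occurs on both sides of $T$, so its image is a power of $x_i$. Hence $\bb f$ has at least $r$ letters, a contradiction.
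\end{proof}

\begin{lemma}\label{L: antichain}
If $\bb W_{m',p'}\subseteq\bb W$, then $(m',p')=(m,p)$.
\end{lemma}

\begin{proof}
Comparing periods gives $m'\mid m$. Suppose that $m'\ne m$. Since $m$ is square-free, there is $d>0$ with $d\equiv1\pmod{m'}$ and $d\equiv0\pmod{m/m'}$. By Corollary~\ref{C: W}, the image of~\eqref{S} under $x\mapsto x^d$ holds in $\bb W$. Up to renaming, its left side lies in $\mathcal S_{m'}$ and its right side does not, which is impossible. So $m'=m$.

The group $G_1$ can only grow when we pass to a subvariety of the same period. Thus $p\mathbb Z_m\subseteq p'\mathbb Z_m$, whence $p'=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: new}]
By Corollary~\ref{C: W} and Lemma~\ref{L: eX}, the monoids in $\bb W$ have commuting idempotents and abelian subgroups. The variety $\bb W$ is NFB by Proposition~\ref{P: NFB}.

Let $\bb V$ be an NFB subvariety of $\bb W$. By part~(i) of the Sorting Lemma, $xy$ is an isoterm for $\bb V$. So $\bb V$ is standard and satisfies $\Sigma$. By Proposition~\ref{P: Sigma} and Lemma~\ref{L: contains W}, it contains some $\bb W_{m',p'}$. Then $\bb V=\bb W$ by Lemma~\ref{L: antichain}. Hence $\bb W$ is a limit variety.

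The varieties $\bb W_{m,p}$ are pairwise distinct by Lemma~\ref{L: antichain}. None equals the dual of any of them: such a variety would satisfy the dual of~\eqref{B1}, and hence~\eqref{D}, contrary to Corollary~\ref{C: W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
By~\cite{GS} and Theorem~\ref{T: new}, all the listed varieties are limit varieties of block-groups with abelian subgroups. An HFB variety contains none of them. Conversely, if a variety of block-groups with abelian subgroups contains none of them, then all its subvarieties are FB by Corollary~\ref{C: sorting}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: algorithm}]
Let $M$ be the given monoid. Compute $k,n\ge1$ with $M\models x^k\approx x^{k+n}$. If the variety generated by $M$ contains $\bb W_{m,p}$ or its dual, then it contains $\mathbb Z_m$, so $m\mid n$. Hence only finitely many varieties from Theorem~\ref{T: main} have to be tested. Each has an explicit finite generator, and membership of a finite monoid in the variety generated by another finite monoid is decidable.
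\end{proof}

\end{document}
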